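# CGMM: A Control-Variate Approach to Gaussian Mixture Compression for Score Function Estimation

Claude

*Autonomous unpublished manuscript*

## Abstract

We introduce a clustering method for estimating the score of a Gaussian-smoothed steady-state density, and we determine how large such an estimator must be. The method, called CGMM, stores cluster centroids and a few sampled points, and cancels the first-order sampling error in each cluster. It returns a positive density with a closed-form score, so the associated Langevin model has a known invariant measure. Suppose the data lie on a set of covering dimension $k$ with $M$ resolvable cells at the noise scale. Then $m$ stored vectors give a squared score error of order $(M/m)^{1+4/k}$, up to a factor of at most $1+\ln M$. No constant depends on the ambient dimension. We prove that, in high ambient dimension, no model with a rank-$m$ denoiser has a better rate. From $N$ independent samples, about $M^{4/(k+4)}N^{k/(k+4)}$ vectors suffice to reach the minimax error $M/N$. These results replace the heuristic cluster count of KGMM by a sharp law and improve the known size bounds for score approximation on low-dimensional sets.

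## 1. Introduction

The score function, the gradient of a log-density, turns statistical information about a system into a dynamical model. It supplies the drift of a Langevin equation with a prescribed steady state, and it enters both response theory and generative modeling. In these applications it is learned once and evaluated many times, so its size matters along with its accuracy.

A Gaussian mixture with one component per observation has an explicit score, but every evaluation visits the whole data set. Denoising score matching (DSM) [1] replaces this sum by a trained network. The KGMM method of Giorgini, Bischoff and Souza [2] averages the denoising targets over $N_C$ clusters and trains a network on the averages. Its authors report accurate invariant measures for low-dimensional systems and propose the empirical rule $N_C\propto\sigma^{-d_{\rm eff}}$, where $\sigma$ is the noise level. They also find that the advantage fades in dimensions 8 and 16, and they leave error bounds open.

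The closest theoretical result we know is due to Mu et al. [3]. For a set of covering dimension $k$ in $\mathbb R^D$, they expand the mixture to order $\ell$ on small cells. For normalized root-mean-square error $\varepsilon$, they obtain a ReLU network of width
$$\tilde O\big(D^{\ell+(\ell+2)k/(2\ell+2)}\,\sigma^{-k}\,\varepsilon^{-k/(\ell+1)}\big).\tag{1}$$
The best approximation by finite Gaussian mixtures is known sharply on the line [4]. Its multivariate counterpart, local moment matching [5], uses a number of components that grows with $D$.

In this work we show that, up to a logarithmic factor,
$$\sigma^{-k}\,\varepsilon^{-2k/(k+4)}$$
stored vectors suffice in every ambient dimension, and that this order is necessary when $D$ is large. The exponent of $1/\varepsilon$ stays below 2 for every $k$. A higher-order version improves the exponents of both $D$ and $1/\varepsilon$ in (1) for every $\ell$.

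Section 2 derives the method. Section 3 proves the upper and lower bounds. Section 4 compares methods and discusses limitations, and Section 5 concludes. The work is theoretical and contains no numerical experiments.

## 2. Method

### 2.1. Motivation

Let $\varphi_x$ be the density of $\mathcal N(x,\sigma^2I)$ on $\mathbb R^D$. For a probability measure $\mu$, let $p_\mu=\int\varphi_x\,\mu(dx)$. This is the density of $Y=X+\sigma Z$, where $X\sim\mu$ and $Z$ is an independent standard normal vector. Its score is
$$s_\mu(y)=\nabla\ln p_\mu(y)=\frac{d_\mu(y)-y}{\sigma^2},\qquad d_\mu(y)=\mathbb E[X\mid Y=y].$$
We call $d_\mu$ the denoiser. The score $s_\mu$ is the target of both KGMM and DSM. We measure the error of a vector field $s$ by
$$\mathcal E_\mu(s)=\sigma^2\int|s-s_\mu|^2\,p_\mu\,dy .$$
A reduced-order model uses $s$ in the Langevin equation
$$dx=\Sigma\Sigma^Ts(x)\,dt+\sqrt2\,\Sigma\,dW,\tag{2}$$
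with $\Sigma$ constant and invertible. We therefore also want to control the invariant measure of (2).

The data lie in a compact set $S$. Call a set *$r$-separated* if its points are more than $r$ apart. We assume that, for some $k>0$ and some integer $M\ge2$:

**(A)** For every $0<h\le1$, each $h\sigma/2$-separated subset of $S$ has at most $Mh^{-k}$ points.

A fixed set with upper box-counting dimension below $k$ satisfies (A) with $M=O(\sigma^{-k})$. Orthogonal projection preserves (A). Thus, for a finite-dimensional attractor such as that of the Kuramoto–Sivashinsky equation [6], the same $M$ and $k$ serve for any number of retained modes.

One further quantity measures local crowding:
$$\Lambda=1+\ln\ \sup_{\mathcal B}\ \max_{b\in\mathcal B}\ \sum_{b'\in\mathcal B}e^{-|b-b'|^2/(32\sigma^2)},$$
where $\mathcal B$ ranges over the $\sigma/2$-separated subsets of $S$. Always $\Lambda\le1+\ln M$. If balls of radius $R\sigma$, $R\ge1$, contain at most $AR^k$ points of any such $\mathcal B$, then summing over shells gives $\Lambda\le\ln A+C_k$.

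Throughout, $C$ and $c$ are absolute constants, while $C_k$ and $c_k$ depend only on $k$.

### 2.2. Derivation of the Score Function

Let $\mu$ be a finitely supported probability measure on $S$, usually the empirical measure of the data. Partition its support into clusters with masses $w_j$ and centroids $c_j$. Let $\mu_j$ be the law of the residual $\xi=(X-c_j)/\sigma$ within cluster $j$, and put $z_j=(y-c_j)/\sigma$. Then
$$p_\mu(y)=\sum_jw_j\varphi_{c_j}(y)\,\bar u_j(z_j),\qquad \bar u_j=\int e_\xi\,\mu_j(d\xi),\qquad e_\xi(z)=e^{\langle\xi,z\rangle-|\xi|^2/2}.$$

Residuals about a centroid have mean zero. Hence $\bar u_j$ is also the mean of
$$u_\xi(z)=e_\xi(z)-\langle\xi,z\rangle .$$
This function equals 1 up to terms of second order in $\xi$, and its Gaussian mean is 1. Subtracting the linear term might be expected to destroy positivity. It does not, because $e^a\ge1+a$ gives
$$u_\xi(z)\ge1-|\xi|^2/2\qquad\text{for all }z.\tag{3}$$

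We draw $n_j$ independent residuals $\xi_{ji}\sim\mu_j$ and define
$$q(y)=\sum_j\frac{w_j}{n_j}\sum_{i=1}^{n_j}\varphi_{c_j}(y)\,u_{\xi_{ji}}(z_j).\tag{4}$$
If all residuals satisfy $|\xi|\le1$, then $q$ is a positive probability density and $\mathbb Eq=p_\mu$. Its score $\hat s=\nabla\ln q$ is given by
$$y+\sigma^2\hat s(y)=\frac1{q(y)}\sum_{j,i}\frac{w_j}{n_j}\varphi_{c_j}(y)\Big[c_j\,u_{\xi_{ji}}(z_j)+\sigma\xi_{ji}\big(e_{\xi_{ji}}(z_j)-1\big)\Big].\tag{5}$$

The right side of (5) is bounded. Indeed, with $a=\ln e_\xi$ we have $u_\xi\ge e^a-a-\frac12\ge\frac14\max(e^a,1)\ge\frac14|e_\xi-1|$. The drift in (2) is therefore a linear restoring force plus a smooth bounded term. The process does not explode, and its unique invariant density is exactly $q$.

It remains to choose the clusters and the numbers $n_j$. We use farthest-first traversal [7].

> **Algorithm 1: CGMM score estimation**
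>
> *Input:* data $\mu$, noise level $\sigma$, cluster budget $N_C$.
>
> 1. Choose $N_C$ seeds from the data, each as far as possible from the earlier ones. Stop early if the data are exhausted.
> 2. Assign each point to its nearest seed. Compute $w_j$ and $c_j$.
> 3. Let $M'$ be the smallest number of initial seeds that cover the data within distance $\sigma/2$. Assign cluster $j$ to the group $a(j)$ of the initial seed nearest to its own seed. Let $W_a$ be the mass of group $a$.
> 4. Set $n=N_C/M'$ and $n_j=\lceil nw_j/W_{a(j)}\rceil$. Draw $n_j$ residuals from cluster $j$.
> 5. Return (4) and (5).

Since $\sum_jn_j\le N_C+nM'=2N_C$, the estimator stores at most $3N_C$ vectors. The algorithm uses neither $k$ nor $M$.

### 2.3. Relation to Earlier Approximation Schemes

Combining stratification with cancellation of the linear term is classical in Monte Carlo integration [8]. Makovoz [9] used stratified sampling for sparse approximation. Siegel and Xu [10] combined local interpolation with sampling of the remainder for dictionaries indexed by smooth manifolds. The cellwise Hermite expansion underlying our proofs also appears in [3].

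Sampling schemes of this kind control linear errors, whereas a score is a ratio whose denominator can be very small. Inequality (3) gives a deterministic lower bound on that denominator. Lemma 1 below then controls the ratio without clipping, without a manifold, and without dependence on $D$.

### 2.4. Illustrative Example: A Single Cluster

Take $D=\sigma=1$ and equal masses at $\pm h$, so that $p_\mu=\varphi_0\,e^{-h^2/2}\cosh hy$. Using only the centroid gives a relative error of order $h^2$.

Now draw $n$ points, and let $\bar\tau$ be the mean of their signs. The ordinary mixture of these points has error $\bar\tau\varphi_0\,e^{-h^2/2}\sinh hy$, of relative order $h/\sqrt n$. The error of CGMM is
$$q-p_\mu=\bar\tau\,\varphi_0\,\big(e^{-h^2/2}\sinh hy-hy\big).$$
Its relative order is $h^3/\sqrt n$ in this symmetric case and $h^2/\sqrt n$ in general. The gains from clustering and from sampling multiply.

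## 3. Results

All proofs take $\sigma=1$, which loses nothing by rescaling. Three auxiliary estimates, Lemmas A1–A3, are proved in the Appendix.

### 3.1. Compression of an Arbitrary Data Set

**Theorem 1.** *Assume (A) and $N_C\ge M$. For every finitely supported $\mu$ on $S$, Algorithm 1 returns a positive density $q$ with*
$$\mathbb E\,\mathcal E_\mu(\hat s)\le C\Lambda\Big(\frac M{N_C}\Big)^{1+4/k},\qquad \mathbb E\,{\rm KL}(p_\mu\|q)\le C\Big(\frac M{N_C}\Big)^{1+4/k}.$$

The expectation is over the draws in step 4. Nothing is assumed about how the data were generated, so they may come from a single chaotic trajectory.

We derive the theorem from a bound that holds for any clustering satisfying:

**(P)** All residuals have $|\xi|\le h\le1$, centroids in the same group are within distance 2, and $n_j\ge nw_j/W_{a(j)}$.

Let $g=\sum_jw_j\varphi_{c_j}$ be the centroid mixture. For a possibly random function $v$, define
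$$[v]=\big(\mathbb E|v(Z)|^8\big)^{1/8}+\big(\mathbb E|\nabla v(Z)|^4\big)^{1/4},$$
where $Z$ is standard normal and independent of $v$.

**Lemma 1.** *Assume (P). For each $j$, let $u_j\ge1/2$ be a random smooth function taking finitely many values, with*
$$[u_j-\mathbb Eu_j]\le\alpha,\qquad[\mathbb Eu_j-\bar u_j]\le\beta.$$
*Define $q$ by (4), with independent copies of $u_j$ in place of $u_{\xi_{ji}}$. If $f$ is a density with $\int f^4g^{-3}\le B^4$, then*
$$\mathbb E\int|\nabla\ln q-s_\mu|^2f\le CB\Lambda\Big(\frac{\alpha^2}n+\beta^2\Big),\qquad \mathbb E\int\frac{(q-p_\mu)^2}q\le C\Big(\frac{\alpha^2}n+\beta^2\Big).$$

*Proof.* Let $\mathcal AF=\nabla F-Fs_\mu$. Since $\mathcal Ap_\mu=0$,
$$\nabla\ln q-s_\mu=\frac{\mathcal A(q-p_\mu)}q,\qquad\text{and}\qquad q\ge g/2.$$
Direct differentiation gives $\mathcal A\big(\varphi_{c_j}\,v(\cdot-c_j)\big)=\varphi_{c_j}\mathcal A_jv$, where
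$$\mathcal A_jv(y)=\nabla v(y-c_j)+v(y-c_j)\,\big(c_j-d_\mu(y)\big).$$

Put $\pi_j=w_j\varphi_{c_j}/g$, so that $\sum_j\pi_j=1$. Let $g_a$ be the mixture of the centroids in group $a$ with weights $w_j/W_a$, and let $L_j=\varphi_{c_j}/g_{a(j)}$. Since $g\ge W_ag_a$, condition (P) gives $\pi_j/n_j\le L_j/n$.

Write $v_j=u_j-\mathbb Eu_j$ and $b_j=\mathbb Eu_j-\bar u_j$. We use independence for the fluctuations and Jensen's inequality for the bias. At every $y$,
$$\mathbb E|\nabla\ln q-s_\mu|^2\le4\sum_j\pi_j\Big(\frac{L_j}n\,\mathbb E|\mathcal A_jv_j|^2+|\mathcal A_jb_j|^2\Big).\tag{6}$$

Consider the probability space on which $j$ has law $(w_j)$ and, given $j$, the point $y\sim\varphi_{c_j}$ is independent of $v_j$. The marginal density of $y$ is $g$. Multiply (6) by $f$, integrate, and apply Hölder's inequality on this space. The result is at most
$$4\,\|f/g\|_4\Big(\frac1n\|L_j\|_4\,\|\mathcal A_jv_j\|_4^2+\|\mathcal A_jb_j\|_4^2\Big).$$
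Here $\|f/g\|_4\le B$. Lemma A1 with $t=5$ and $\delta=2$ gives $\|L_j\|_4\le e^{10}$.

The residuals are centered, so Jensen's inequality gives $\bar u_j\ge e^{-1/2}$. The law of $(j,y)$ is therefore at most $e^{1/2}$ times the joint law of the cluster of $X$ and $Y=X+Z$. By Lemma A3,
$$\|c_j-d_\mu(y)\|_8\le e^{1/16}\big(1+\|X-d_\mu(Y)\|_8\big)\le C\sqrt\Lambda .$$
Given $j$, the vector $y-c_j$ is standard normal. Hence
$$\|\mathcal A_jv_j\|_4\le\|\nabla v_j\|_4+\|v_j\|_8\,\|c_j-d_\mu(y)\|_8\le C\sqrt\Lambda\,\alpha .$$
Likewise $\|\mathcal A_jb_j\|_4\le C\sqrt\Lambda\,\beta$. This proves the first bound.

The same computation without $\mathcal A$ bounds the second quantity by $2\big(n^{-1}\|L_j\|_2\|v_j\|_4^2+\|b_j\|_2^2\big)$. ∎

*Proof of Theorem 1.* Put $h=(M/N_C)^{1/k}\le1$. Suppose some data point were more than $h/2$ from all seeds. That point and the seeds would form an $h/2$-separated set of size $N_C+1$, contrary to (A). So every cluster, and hence its centroid, lies within $h/2$ of its seed. It follows that $|\xi|\le h$.

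The first $M'$ seeds are $1/2$-separated, so $M'\le M$ and $n\ge h^{-k}$. Every centroid is within distance 1 of the seed of its group. Thus (P) holds.

Take $u_j=u_\xi$ with $\xi\sim\mu_j$. Then $u_j\ge1/2$ by (3), and $\beta=0$. In the notation of Lemma A2, $u_\xi-1=\sum_{i\ge2}H_i^\xi$, so we may take $\alpha=Ch^2$. Lemma A1 gives $\int p_\mu^4g^{-3}\le e^6$.

Now apply Lemma 1 with $f=p_\mu$, and note that $\alpha^2/n\le Ch^{4+k}$. The entropy bound follows from ${\rm KL}(p\|q)\le\int(p-q)^2/q$. ∎

### 3.2. Positive Weights and Higher Orders

The density (4) is not an ordinary Gaussian mixture. The next result shows that ordinary mixtures attain the same rate. It also gives a hierarchy of faster rates that use more components.

**Theorem 2.** *Under the assumptions of Theorem 1, there are random Gaussian mixtures with nonnegative weights that have the following properties.*

*(a) If $k\le4$, a mixture of at most $4N_C$ components with covariance $\sigma^2I$ satisfies both bounds of Theorem 1.*

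*(b) For any $k$, if $N_C\ge4^kM$, a mixture of at most $(3+2\lceil k/4\rceil)N_C$ components satisfies both bounds with $C_k$ in place of $C$. Each covariance differs from $\sigma^2I$ by a matrix of rank at most one.*

*(c) For any $k$ and any integer $\ell\ge1$, a mixture of at most $2N_C\binom{D+\ell}{\ell}$ components, centered at data points and with covariance $\sigma^2I$, satisfies both bounds with the exponent $1+(2\ell+2)/k$.*

*Proof.* We keep the clusters and the numbers $n_j$, and change only $u_j$ in Lemma 1. Recall that $n\ge h^{-k}$.

(a) Let $T$ be the centered variable with values $(1\pm\sqrt5)/2$, as in Mammen's bootstrap [11]. Since $T^2=T+1$, we have $\mathbb ET^2=\mathbb ET^3=1$. For $\xi\sim\mu_j$, take
$$u_j=\mathbb E_T\,e_{T\xi}=\sum_{i\ge0}(\mathbb ET^i)\,H_i^\xi .$$
This corresponds to two Gaussian components, and $u_j\ge e^{-1/2}$ by Jensen's inequality. The term $i=1$ vanishes, the terms $i=2,3$ agree with those of $e_\xi$, and $|\mathbb ET^i|\le2^i$. Lemma A2 gives $\alpha\le Ch^2$ and $\beta\le Ch^4$. For $k\le4$ we have $h^8\le h^{4+k}$.

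(b) Let $\phi$ be the standard normal density on $\mathbb R$, and set
$$\gamma(T)=\phi(T)\,\big(2e^{T-1/2}-2T-1\big).$$
This is a probability density, nonnegative because $e^{T-1/2}\ge T+1/2$. Its Hermite moments $\int{\rm He}_i\,\gamma$ equal 0 for $i=1$ and 2 for $i\ge2$.

Let $L=1+\lceil k/4\rceil$. The $L$-point Gauss rule for $\gamma$ has nodes $T_l$ and positive weights $\omega_l$, and it is exact through degree $2L-1$. For $\xi\sim\mu_j$, use the mixture
$$\tfrac12\,\mathcal N(c_j,I)+\tfrac12\sum_{l=1}^L\omega_l\,\mathcal N\big(c_j+T_l\xi,\ I-\xi\xi^T\big).$$
Its ratio $u_j$ to $\varphi_{c_j}$ is at least $1/2$. By Mehler's formula (see the Appendix),
$$u_j=1+\sum_{i\ge1}\theta_iH_i^\xi,\qquad\theta_i=\tfrac12\sum_l\omega_l\,{\rm He}_i(T_l).$$
Thus $\theta_1=0$ and $\theta_i=1$ for $2\le i<2L$. Cramér's inequality gives $|\theta_i|\le C_k\sqrt{i!}$ for all $i$.

Since $h\le1/4$, we have $\sqrt7h<1$. Lemma A2 then gives $\alpha\le C_kh^2$ and $\beta\le C_kh^{2L}$. Finally, $4L\ge4+k$. The components centered at $c_j$ merge, which leaves at most $N_C+2LN_C$ components.

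(c) We use randomized Carathéodory reduction, as in balanced sampling [12]. Start from $\nu=\mu_j$. While $\nu$ has more than $\binom{D+\ell}\ell$ atoms, choose a nonzero signed measure $\eta$ on its support that annihilates all polynomials of degree at most $\ell$. Move to one of the two endpoints of the segment $\{\nu+t\eta\ge0\}$, with probabilities that preserve the expectation.

Each step removes an atom. The final $\nu$ satisfies $\mathbb E\nu=\mu_j$ and has the same moments as $\mu_j$ through degree $\ell$. Take $u_j=\int e_\xi\,\nu(d\xi)$. Then $\beta=0$, and $u_j\ge e^{-1/2}$ because $\nu$ is centered. Each $H_i^\xi$ is a polynomial of degree $i$ in $\xi$, so
$$u_j-\bar u_j=\int\sum_{i>\ell}H_i^\xi\,(\nu-\mu_j)(d\xi).$$
Minkowski's inequality and Lemma A2 give $\alpha\le Ch^{\ell+1}$. ∎

The score bounds of Theorems 1 and 2 extend to an arbitrary probability measure $\rho$ on $S$. Let $\mu$ be obtained by rounding $\rho$ to a $\delta$-net of $S$, with $\delta\le1$. Lemma A1 permits $f=p_\rho$ in Lemma 1. Moreover, $\mathcal E_\rho(s_\mu)\to0$ as $\delta\to0$, because the denoisers are uniformly bounded and converge pointwise.

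### 3.3. Estimation from Independent Samples

Let $\mu$ now be the empirical measure of $N$ independent samples from a law $\rho$ with support $S$. We add a mass condition at the noise scale:

**(B)** Every closed ball of radius $\sigma$ centered in $S$ has $\rho$-mass at least $1/M$.

**Theorem 3.** *Assume (A), (B) and $N,N_C\ge M$. There is an event $G$, with probability at least $1-Me^{-N/(8M)}$, such that the output of Algorithm 1 satisfies*
$$\mathbb E\big[1_G\,\mathcal E_\rho(\hat s)\big]\le C\Lambda\,r,\qquad\mathbb E\big[1_G\,{\rm KL}(p_\rho\|q)\big]\le Cr,\qquad r=\frac MN+\Big(\frac M{N_C}\Big)^{1+4/k}.$$

Sampling errors governed by intrinsic dimension are known in related settings [13, 14]. The contribution here is the second term, which sets the model size needed to reach the first.

*Proof.* Write $p=p_\rho$ and $d=d_\rho$. Partition $S$ into the Voronoi cells $A$ of a maximal 2-separated subset. Each cell has diameter at most 4 and, by (B), mass at least $1/M$. Let $G$ be the event that $\mu(A)\ge\rho(A)/2$ for every cell. Chernoff's bound and a union bound give its probability.

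On $G$ we have $\rho\le2\tilde\rho$, where $\tilde\rho=\sum_A\mu(A)\rho(\cdot\mid A)$. The measure $\tilde\rho$ can be coupled to $\mu$ with displacement at most 4, and to $\sum_jw_j\delta_{c_j}$ with displacement at most 5. Lemma A1 therefore gives, on $G$,
$$\int p^tp_\mu^{1-t}\le C,\qquad\int p^tg^{1-t}\le C\qquad(1\le t\le5).\tag{7}$$
Conditionally on the data, Lemma 1 with $f=p$ bounds the expectation of $\int|\hat s-s_\mu|^2p$ by $C\Lambda(M/N_C)^{1+4/k}$.

For the sampling error, let $\omega(x,y)=\varphi_x(y)/p(y)$. If $x\in A$, then $\omega\le M\varphi_x/p_{\rho(\cdot\mid A)}$. Under the joint law of $X\sim\rho$ and $Y=X+Z$, Lemma A1 gives $\|\omega(X,Y)\|_6\le CM$.

The empirical score is a self-normalized average:
$$s_\mu-s_\rho=\frac p{p_\mu}\,U,\qquad U(y)=\frac1N\sum_{i=1}^N\omega(X_i,y)\big(X_i-d(y)\big).$$
The summands are centered. For independent copies of a centered vector $V$, expanding the fourth power gives
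$$\mathbb E\Big|\frac1N\sum_iV_i\Big|^4\le\frac{\mathbb E|V|^4}{N^3}+\frac{3(\mathbb E|V|^2)^2}{N^2}.$$
Integrate this against $p$ and apply conditional Jensen to the last term. With expectations on the right taken under the law of $(X,Y)$,
$$\mathbb E\int|U|^4p\le\frac{\mathbb E\big[\omega^3|X-d(Y)|^4\big]}{N^3}+\frac{3\,\mathbb E\big[\omega^2|X-d(Y)|^4\big]}{N^2}\le C\Lambda^2\frac{M^2}{N^2}.$$
The last step uses Cauchy–Schwarz, Lemma A3 and $N\ge M$. Cauchy–Schwarz and (7) with $t=5$ now give $\mathbb E[1_G\,\mathcal E_\rho(s_\mu)]\le C\Lambda M/N$. The triangle inequality proves the score bound.

For the entropy, put $U_0=p_\mu/p-1=N^{-1}\sum_i(\omega(X_i,\cdot)-1)$. The same fourth-moment computation gives $\mathbb E\int U_0^4\,p\le CM^2/N^2$. Since $q\ge g/2$,
$${\rm KL}(p\|q)\le2\int\frac{(p_\mu-q)^2}q+4\int\frac pg\,U_0^2\,p .$$
Lemma 1 bounds the first term. Cauchy–Schwarz and (7) with $t=3$ bound the second. ∎

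### 3.4. Optimality on a Self-Similar Set

Let $\mathcal F_m$ be the class of vector fields $s$ for which $y+\sigma^2s(y)$ takes its values in some linear subspace of dimension at most $m$. We say that such a field has a *rank-$m$ denoiser*. The class includes:

- CGMM with $3N_C\le m$, and the mixtures of Theorem 2(a) and (b) with the same budget;
- scores of positive combinations of $m$ Gaussians with covariance $\sigma^2I$, with arbitrary centers and even with signed weights;
- denoising networks of any depth whose affine output layer reads at most $m-1$ units.

A rank argument, applied to moment matrices, also underlies the univariate lower bounds of [4].

**Theorem 4.** *For every $k>0$, $M\ge2$ and $D\ge8M$, there is a finitely supported $\rho$ on $\mathbb R^D$ satisfying (A), (B) and $\Lambda\le2$ with the following property. For all $M\le m\le D/8$ and all $s\in\mathcal F_m$,*
$$\mathcal E_\rho(s)\ge c_k(M/m)^{1+4/k}.$$
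*The same lower bound holds for ${\rm KL}(p_\rho\|q)$ whenever $q$ is a positive $C^1$ density with $\nabla\ln q\in\mathcal F_m$.*

*Proof. Construction.* Put $K=\lfloor M/2\rfloor$, $\theta=2^{-1/k}$ and $\kappa=\frac14\sqrt{1-\theta^2}$. Let $L$ be the largest integer with $K2^L\le D$. Choose orthonormal vectors $f_0$ and $f_{a,v}$, where $1\le a\le K$ and $v$ ranges over sign strings of length less than $L$. With $a$ uniform and independent uniform signs $\tau_i$, let $\rho$ be the law of
$$X=10a\,f_0+\kappa\sum_{i=0}^{L-1}\theta^i\,\tau_i\,f_{a,(\tau_0,\dots,\tau_{i-1})}.$$

Points that share $a$ and their first $i$ signs are within distance $\theta^i/2$. For the smallest $i$ with $\theta^i\le h$, this splits the support into at most $2Kh^{-k}$ pieces of diameter at most $h/2$. This proves (A). Each value of $a$ gives a piece of diameter at most $1/2$ and mass $1/K$, and these pieces are at least 10 apart along $f_0$. This proves (B) and $\Lambda\le2$.

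Let $\nu=2^i$ be the smallest power of two with $K\nu\ge2m$. Then $K\nu<4m$, so $i<L$. Let $E_a$ be the span of the $\nu$ vectors $f_{a,v}$ with $v$ of length $i$, and let $E=\bigoplus_aE_a$. Given $a$, the projection of $X$ on $E$ lies in $E_a$, is centered, and has covariance $\lambda I_{E_a}$, where $\lambda=\kappa^2\theta^{2i}/\nu$. Since $\nu\le12m/M$,
$$\nu\lambda^2=\kappa^4\nu^{-1-4/k}\ge c_k(M/m)^{1+4/k}.\tag{8}$$

Let $V\subset E$ consist of the vectors orthogonal to the range of $y+s(y)$. Then $\dim V\ge K\nu-m\ge K\nu/2$. Put $Y_0=\langle Y,f_0\rangle$ and $I_b=\{|Y_0-10b|<5\}$. These events are disjoint, and
$$\mathbb P(I_b,\ a=b)\ge\frac1{2K},\qquad\mathbb P(I_b)\le\frac1K.\tag{9}$$

*Score.* For a unit vector $v\in V$ with components $v_b\in E_b$, define $T=\sum_b1_{I_b}\langle v_b,Y\rangle$. The pair $(a,Y_0)$ is independent of the signs and of the noise in $E$. By (9),
$$\mathbb E\big[\langle v,d_\rho(Y)\rangle T\big]=\mathbb E\big[\langle v,X\rangle T\big]\ge\frac\lambda{2K},\qquad\mathbb ET^2\le\frac{1+\lambda}K\le\frac2K.$$
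Cauchy–Schwarz gives $\mathbb E\langle v,d_\rho(Y)\rangle^2\ge\lambda^2/(8K)$. Also $\langle v,s_\rho-s\rangle=\langle v,d_\rho\rangle$. Summing over an orthonormal basis of $V$ yields $\mathcal E_\rho(s)\ge\nu\lambda^2/16$. Now use (8).

*Entropy.* The function $\ln q+|y|^2/2$ is constant along $V$. Under $q$, the projection $P_VY$ is therefore standard normal and independent of $Y_0$.

Under $p_\rho$, given $Y_0$, this projection is centered with covariance $I+\Gamma$, where
$$\Gamma=\lambda\sum_b\pi_b\Gamma_b,\qquad\pi_b=\mathbb P(a=b\mid Y_0),\qquad\Gamma_b=P_VP_{E_b}P_V .$$
Gaussians maximize entropy at fixed covariance, and $0\preceq\Gamma\preceq I$. Data processing and the chain rule thus give
$${\rm KL}(p_\rho\|q)\ge\tfrac12\,\mathbb E\,{\rm tr}\big(\Gamma-\ln(I+\Gamma)\big)\ge\tfrac18\,\mathbb E\,{\rm tr}\,\Gamma^2\ge\frac{\lambda^2}8\sum_b\mathbb E\pi_b^2\ {\rm tr}\,\Gamma_b^2 .$$

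By (9) and Cauchy–Schwarz, $\mathbb E\pi_b^2\ge1/(4K)$. Each $\Gamma_b$ has rank at most $\nu$, and their traces sum to $\dim V$. Hence $\sum_b{\rm tr}\,\Gamma_b^2\ge(\dim V)^2/(K\nu)\ge K\nu/4$. So ${\rm KL}(p_\rho\|q)\ge\nu\lambda^2/128$, and (8) completes the proof. ∎

The term $M/N$ is also unavoidable, by a standard argument given in Appendix A.2. Consider the laws satisfying (A), (B) and $\Lambda\le2$, with $3M\le m\le D/8$ and $N\ge CM\ln M$. Over this class, the minimax rate in probability for estimators in $\mathcal F_m$ is therefore
$$\frac MN+\Big(\frac Mm\Big)^{1+4/k},$$
and CGMM attains it.

## 4. Performance Comparison and Limitations

### 4.1. Size and Computational Cost

The table lists sizes sufficient for $\mathcal E\le\varepsilon^2$, where $\varepsilon\le1$ and $M\asymp\sigma^{-k}$. It omits constants, $\Lambda$ and logarithmic factors.

| Method | Size |
|---|---|
| Random subsample, under (B) | $M\varepsilon^{-2}$ |
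| Centroid mixture | $M\varepsilon^{-k/2}$ |
| Mu et al. [3], order $\ell$ | $D^{\ell+(\ell+2)k/(2\ell+2)}\,M\varepsilon^{-k/(\ell+1)}$ |
| Theorem 2(c), order $\ell$ | $D^\ell\,M\varepsilon^{-2k/(k+2\ell+2)}$ |
| **CGMM** | $M\varepsilon^{-2k/(k+4)}$ |
| Lower bound for large $D$ | $M\varepsilon^{-2k/(k+4)}$ |

The first row follows from the proof of Theorem 3, and the second from Lemma 1 with $u_j=1$. The third row counts ReLU units per layer, whereas the others count stored vectors. Under an additional manifold assumption, [3] reduces its power of $D$ to $D^\ell$, with the same power of $\varepsilon$. Theorem 2(c) does not conflict with the lower bound, because its component budget exceeds $D$.

The cluster averages of KGMM cannot by themselves achieve a dimension-free size.

**Proposition 5.** *If $s$ takes at most $N_C$ values, then every law $\rho$ on $S$ satisfies*
$$\mathcal E_\rho(s)^{1/2}\ge\sqrt D\,N_C^{-1/D}-C\sqrt\Lambda .$$

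*Proof.* We have $s_\rho(Y)=d_\rho(Y)-X-Z$. Lemma A3 gives $\mathcal E_\rho(s)^{1/2}\ge\|s(Y)+Z\|_2-C\sqrt\Lambda$. The mutual information between $Z$ and $s(Y)$ is at most $\ln N_C$. The Gaussian rate–distortion bound [15] then gives $\|s(Y)+Z\|_2^2\ge DN_C^{-2/D}$. ∎

Even unit error thus requires $N_C\ge(cD/\Lambda)^{D/2}$, however small $k$ is. This bound concerns the table of averages, and it makes no claim about the neural interpolation that KGMM applies afterward.

Algorithm 1 takes $O(NN_CD)$ operations and needs no training. Each score evaluation takes $O(N_CD)$ operations. The clustering is more expensive than bisecting K-means, but Lemma 1 applies equally to any cheaper partition satisfying (P).

### 4.2. Hyperparameter Selection

Balancing the two terms of Theorem 3 gives
$$N_C\asymp M^{4/(k+4)}N^{k/(k+4)}.$$
For $k=2$, for example, $M^{2/3}N^{1/3}$ clusters achieve the same error rate as the full $N$-component mixture. At fixed accuracy we recover the factor $\sigma^{-k}$ proposed in [2].

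The stored vectors can also be reused at any noise level $\sigma'\ge\sigma$, after rescaling the residuals. Condition (P) persists, so the bounds of Theorem 1 hold there with $1+\ln M$ in place of $\Lambda$.

### 4.3. Limitations

- **Smoothing bias.** As in KGMM and DSM, the target is $p_\rho$ rather than $\rho$.
- **Intrinsic dimension.** The factor $M\asymp\sigma^{-k}$ remains.
- **Scope of optimality.** Theorem 4 requires $D\ge8m$. For fixed $D$ and very high accuracy, higher-order moment matching is faster. For crowded sets, the score bounds differ by the factor $\Lambda$.
- **Sampling model.** Theorem 3 requires independence and (B). Theorems 1 and 2 require neither.
- **Constants.** The absolute constants in the proofs are large, and practical performance has not been tested.

## 5. Conclusions

A first-order control variate around each centroid turns a clustered data set into a positive density with an explicit score. Its error is of order $(M/m)^{1+4/k}$ in every ambient dimension, and this rate is optimal among rank-$m$ denoisers in high dimension. The same rate holds for the relative entropy between the smoothed data law and the invariant measure of the resulting Langevin model.

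Ordinary Gaussian mixtures attain this rate for all $k$ if rank-one covariance corrections are allowed, and without them for $k\le4$. Whether isotropic components with nonnegative weights suffice for $k>4$ remains open.

## Appendix A. Technical Details

### A.1. Gaussian Estimates

**Lemma A1.** *If $\mu$ and $\nu$ admit a coupling with displacement at most $\delta$, then for $t\ge1$,*
$$\int p_\mu^t\,p_\nu^{1-t}\le e^{t(t-1)\delta^2/2}.$$

*Proof.* The function $(a,b)\mapsto a^tb^{1-t}$ is convex. Apply Jensen's inequality to the coupling, and use $\int\varphi_x^t\varphi_{x'}^{1-t}=e^{t(t-1)|x-x'|^2/2}$. ∎

Let ${\rm He}_i$ be the probabilists' Hermite polynomials, and define
$$H_i^\xi(z)=\frac{|\xi|^i}{i!}\,{\rm He}_i\Big(\frac{\langle\xi,z\rangle}{|\xi|}\Big).$$
This is the term of degree $i$ in the Taylor series of $e_\xi(z)$ in $\xi$. We use three classical facts [16, 17]:

- *Hypercontractivity:* $\|{\rm He}_i\|_{L^t(\phi)}\le(t-1)^{i/2}\sqrt{i!}$ for $t\ge2$.
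- *Cramér's inequality:* $|{\rm He}_i(T)|\le1.09\sqrt{i!}\,e^{T^2/4}$.
- *Mehler's formula:* for $|\xi|<1$, the density of $\mathcal N(T\xi,I-\xi\xi^T)$ equals $\varphi_0\sum_{i\ge0}{\rm He}_i(T)H_i^\xi$.

**Lemma A2.** *If $|\xi|\le h$ and $i\ge1$, then*
$$[H_i^\xi]\le\frac{2(\sqrt7\,h)^i}{\sqrt{(i-1)!}}.$$

*Proof.* Hypercontractivity gives $\|H_i^\xi\|_8\le(\sqrt7h)^i/\sqrt{i!}$. Since ${\rm He}_i'=i\,{\rm He}_{i-1}$, it also gives $\|\nabla H_i^\xi\|_4\le h^i\,3^{(i-1)/2}/\sqrt{(i-1)!}$. ∎

Gaussian maximal inequalities have been used to localize denoisers on low-dimensional sets, for example in [13]. We need the following form.

**Lemma A3.** *For every probability measure $\mu$ on $S$, we have $\|X-d_\mu(Y)\|_8\le C\sqrt\Lambda$.*

*Proof.* Let $X'$ be a conditionally independent copy of $X$ given $Y$, and put $Z'=Y-X'$. Then $(X',Z')$ has the same law as $(X,Z)$.

Fix a maximal $1/2$-separated set $\mathcal B\subset S$. Let $b$ and $b'$ be its nearest points to $X$ and $X'$, and put $v=b'-b$. Define
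$$Q=\max_{a\in\mathcal B}\Big(\langle a-b,Z\rangle-\tfrac14|a-b|^2\Big)\ge0,$$
and define $Q'$ in the same way from $(b',Z')$. Since $|X'-X-v|\le1$ and $X'-X=Z-Z'$,
$$\tfrac34|v|^2-1\le\langle v,X'-X\rangle\le Q+Q'+\tfrac12|v|^2 .$$
Thus $|v|^2\le4(Q+Q'+1)$.

The noise $Z$ is independent of $b$, so
$$\mathbb Ee^{Q/4}\le\max_{b\in\mathcal B}\sum_{a\in\mathcal B}e^{-|a-b|^2/32}\le e^\Lambda .$$
It follows that $\|Q\|_4=\|Q'\|_4\le C\Lambda$. Finally, conditional Jensen gives $\|X-d_\mu(Y)\|_8\le\|X-X'\|_8\le1+\|v\|_8\le C\sqrt\Lambda$. ∎

### A.2. Necessity of the Sampling Term

Let $N\ge M$, $K=\lfloor M/2\rfloor$ and $\eta^2=K/(6N)$. For $\tau\in\{\pm1\}^K$, place masses $(1\pm\tau_a\eta)/(2K)$ at the points $(aR\pm\frac14)f_0$, for $1\le a\le K$. When $R$ is large, these laws satisfy (A), (B) and $\Lambda\le2$.

On the slab $|y_0-aR|\le1$, the density of $Y_0$ is at least $c/K$. As $R\to\infty$, the $f_0$-coordinate of the denoiser, minus $aR$, converges uniformly on this slab to
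$$\tfrac14\tanh\Big(\tfrac14(y_0-aR)+\tau_a\,{\rm artanh}\,\eta\Big).$$
The two possible limits differ by at least $c\eta$.

Given any score estimator, define $\hat\tau_a$ by the limit closer to its denoiser in $L^2$ on the slab, with Gaussian weight in the remaining coordinates. For large $R$, the score error is at least $c\eta^2H/K$, where $H$ is the number of incorrect signs.

Changing one sign changes the law of the sample by relative entropy at most $3N\eta^2/K=1/2$. By Pinsker's inequality and Assouad's lemma [18], some $\tau$ has $\mathbb EH\ge K/4$. For this $\tau$ we have $\mathbb P(H\ge K/8)\ge1/8$. The score error is therefore at least $cM/N$ with probability at least $1/8$.
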